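\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ha}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Morse index, energy and concentration of sign-changing solutions for a nonlinear Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider arbitrary solutions of the system
\[
\begin{cases}
-\Delta u_1+\lambda_1u_1=\mu_1u_1^3+\beta u_1u_2^2,\\
-\Delta u_2+\lambda_2u_2=\mu_2u_2^3+\beta u_1^2u_2
\end{cases}
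\]
with Dirichlet conditions in a smooth bounded domain of $\R^N$, $N=2,3$. We prove that the energy $E$ and the Morse index $m$ of a solution satisfy $E\le Cm^{5-N}$, with one constant $C$ for all $\beta\in\R$, and that the exponent is optimal. Solutions that attain this rate concentrate on a stationary rectifiable $1$-varifold with free boundary. For $\beta\ne-\sqrt{\mu_1\mu_2}$ we also find the optimal bound for the amplitude in terms of the energy, and we show that in the entire space the energy and the Morse index are comparable. The results extend to any number of components and to the Lane--Emden equation in the whole subcritical range. In particular they give the sharp quantitative form of the a priori bound of Bahri and Lions.
\end{abstract}

\section{Introduction}

The profiles of standing waves of two coupled Gross--Pitaevskii equations solve
\begin{equation}\label{sys}
\begin{cases}
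-\Delta u_1+\lambda_1u_1=\mu_1u_1^3+\beta u_1u_2^2&\text{in }\Om,\\
-\Delta u_2+\lambda_2u_2=\mu_2u_2^3+\beta u_1^2u_2&\text{in }\Om,\\
u_1=u_2=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
where $\Om\subset\R^N$, $N=2,3$, is a smooth bounded domain and $\mu_1,\mu_2>0$. This is a model for binary Bose--Einstein condensates and for incoherent beams in Kerr media. The two components attract each other if $\beta>0$ and repel each other if $\beta<0$. We call a solution \emph{sign-changing} if each of its components changes sign.

System \eqref{sys} has many solutions. For $\beta<0$, Lin and Wei \cite{LW} found one of least energy, and Dancer, Wei and Weth \cite{DWW} found infinitely many positive ones when the coefficients are symmetric and the repulsion is strong enough. Chen, Lin and Zou \cite{CLZ} proved that for every $\beta<0$ there is an unbounded sequence of sign-changing solutions; see also \cite{LLW}, and \cite{CLZ2} for small $\beta>0$. As $\beta\to-\infty$, bounded families of solutions undergo phase separation \cite{NTTV,CLZ}.

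Much less is known about the size and the shape of large solutions. The quantity that variational methods control most directly is the Morse index. For a single equation with a subcritical power-like nonlinearity, Bahri and Lions \cite{BL2} proved that a set of solutions is bounded if and only if its Morse indices are bounded. Their proof is by blow-up and gives no rate. Polynomial bounds in terms of the index were obtained, for a broad class of nonlinearities, by Yang \cite{Y} and by Hajlaoui, Harrabi and Mtiri \cite{HHM}. To our knowledge the optimal power has not been identified, even for $-\Delta u=u^3$ in a disc. This leaves a basic question: \emph{how large can a solution of given Morse index be, and what do the largest solutions look like?} We answer it for the energy, both for \eqref{sys} and for the single equation.

To treat them together, we consider
\begin{equation}\label{P}
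-\Delta u+\Lambda u=\nabla F(u),\qquad u=(u_1,\dots,u_\ell)\in H^1_0(\Om)^\ell,
\end{equation}
where $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_\ell)$, $\lambda_i\ge0$, in the following two cases.
\begin{itemize}
\item[(A)] $N\in\{2,3\}$, $p=3$ and $F(u)=\frac14\sum_{i,j}\beta_{ij}u_i^2u_j^2$, where $\beta_{ii}=\mu_i>0$ and the couplings $\beta_{ij}=\beta_{ji}$, $i\ne j$, are arbitrary real numbers.
\item[(B)] $N\ge2$, $\ell=1$ and $F(u)=|u|^{p+1}/(p+1)$, where $p>1$ and $(N-2)p<N+2$.
\end{itemize}
Solutions belong to $C^2(\overline\Om)^\ell$, and we extend them by zero outside $\Om$. They are the critical points of
\[
E(u)=\int_\Om\Big(\frac12|\nabla u|^2+\frac12\Lambda u\cdot u-F(u)\Big).
\]
We use throughout the exponents
\[
n=\frac{2(p+1)}{p-1},\qquad \sigma=n-N>0 .
\]
In case (A), $n=4$ and $\sigma=4-N$.

\begin{definition}
For a solution $u$, let
\[
Q_u(\phi)=\int_\Om\big(|\nabla\phi|^2+\Lambda\phi\cdot\phi-D^2F(u)\phi\cdot\phi\big).
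\]
If $G\subset\R^N$ is open, $m(u;G)$ is the largest dimension of a subspace of $H^1_0(G\cap\Om)^\ell$ on which $Q_u$ is negative definite. We say that $u$ is \emph{stable} in $G$ if $m(u;G)=0$. The \emph{Morse index} is $m(u)=m(u;\Om)$, and $m^*(u)$ is the sum of $m(u)$ and the nullity of $Q_u$.
\end{definition}

Every solution $u\ne0$ has $m(u)\ge1$, since $Q_u(u)<0$. Here is the main estimate.

\begin{theorem}\label{th1}
In cases {\rm(A)} and {\rm(B)}, every solution of \eqref{P} satisfies
\begin{equation}\label{main}
E(u)\le C\,m(u)^{\sigma+1}.
\end{equation}
The constant depends only on $\Om$, $p$, $\ell$, $\lambda_i$ and $\mu_i$. It does not depend on the couplings $\beta_{ij}$, $i\ne j$.
\end{theorem}

\begin{remark}\rm
For \eqref{sys} this reads $E\le Cm^3$ if $N=2$ and $E\le Cm^2$ if $N=3$, for all $\beta\in\R$ at once. If $\beta\le0$, then $-\Delta|u_i|\le\mu_i|u_i|^3$, so Moser iteration turns an energy bound into an $L^\infty$ bound. Thus any family of solutions with bounded Morse index is bounded in $H^1_0\cap L^\infty$ as $\beta\to-\infty$. This is the starting point of the phase separation analysis in \cite{NTTV} and \cite[Section 5]{CLZ}. Theorem \ref{thf} below gives the same power of the index for equations $-\Delta u=f(x,u)$ of the type considered in \cite{BL2}.
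\end{remark}

The exponent in \eqref{main} cannot be lowered.

\begin{theorem}\label{th2}
Let $\Om$ be invariant under all orthogonal maps of the variables $(x_1,x_2)$, for instance a ball. Assume {\rm(B)}, or {\rm(A)} with $\beta_{ij}\le0$ for $i\ne j$. Then \eqref{P} has sign-changing solutions $u^k$, $k\ge1$, such that
\[
C^{-1}k^{\sigma+1}\le E(u^k)\le Ck^{\sigma+1},\qquad C^{-1}k\le m(u^k)\le Ck .
\]
\end{theorem}

\begin{remark}\rm
For other couplings in (A), the same proof applies to solutions with a single nonzero component. So the exponent is optimal for every choice of couplings.
\end{remark}

The rate $m^{\sigma+1}$ is the energy of $m$ bumps of diameter $1/m$, which is just enough to form a chain across the domain. The next theorem shows that, in any domain, this rate forces a one-dimensional structure.

\begin{theorem}\label{th3}
Let $u^k$ be solutions of \eqref{P}, where in case {\rm(A)} the couplings $\beta_{ij}$, $i\ne j$, may depend on $k$. Suppose that
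\[
E(u^k)\to\infty,\qquad L:=\limsup_{k\to\infty}\frac{m(u^k)}{E(u^k)^{1/(\sigma+1)}}<\infty .
\]
Then there are a countably $1$-rectifiable set $\Gamma\subset\overline\Om$, with unit tangent $\tau$, and a function $\theta>0$ on $\Gamma$ with $\int_\Gamma\theta\,d\Ha^1=1$, such that the following hold along a subsequence.
\begin{itemize}
\item[$(1)$] In the sense of measures on $\overline\Om$,
\[
\frac{\sum_i\nabla u^k_i\otimes\nabla u^k_i}{\int_\Om|\nabla u^k|^2}\,dx\ \rightharpoonup\ \frac{I+\sigma\,\tau\otimes\tau}{n}\ \theta\,\Ha^1|_\Gamma .
\]
In particular, the normalized Dirichlet energy converges to $\theta\,\Ha^1|_\Gamma$.
\item[$(2)$] $\int_\Gamma\tau\cdot(DX)\tau\;\theta\,d\Ha^1=0$ for every smooth vector field $X$ tangent to $\partial\Om$. That is, $(\Gamma,\theta)$ is a stationary varifold with free boundary.
\item[$(3)$] $\int_\Gamma\theta^{1/(\sigma+1)}\,d\Ha^1\le CL$, where $C$ is as in Theorem \ref{th1}.
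\end{itemize}
\end{theorem}

\begin{remark}\rm
Examples of varifolds satisfying (2) are a chord that meets $\partial\Om$ orthogonally, a closed geodesic of $\partial\Om$, and a network of segments with balanced junctions and orthogonal ends. Solutions modelled on balanced networks have been constructed by gluing in the plane \cite{AMPW}. Theorem \ref{th3} goes in the opposite direction and assumes nothing about the form of the solutions. It is analogous to the convergence of phase transitions to stationary varifolds \cite{HT}. Here, however, the equation contains no small parameter, and the dimension of the limit is selected by the Morse index.
\end{remark}

For the remaining results we fix $F$ and assume
\begin{equation}\label{ND}
\nabla F(\xi)\ne0\quad\text{for all }\xi\in\R^\ell\setminus\{0\}.
\end{equation}
This always holds in case (B). For \eqref{sys} it means $\beta\ne-\sqrt{\mu_1\mu_2}$.

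\begin{theorem}\label{th4}
Assume \eqref{ND}. There is a constant $C$, now depending also on $F$, such that every solution of \eqref{P} satisfies
\begin{equation}\label{amp}
\|u\|_{L^\infty(\Om)}\le C\,E(u)^{\frac{n-1}{(p+1)\sigma}},\qquad m^*(u)\le C\,E(u)^{N/n}.
\end{equation}
The first exponent is optimal for $-\Delta u=|u|^{p-1}u$ in a ball.
\end{theorem}

\begin{remark}\rm
Elliptic regularity alone gives the first inequality with $n$ in place of $n-1$. The second inequality is classical and is included for comparison. Its exponent is attained by the symmetric minimax solutions of the single equation \cite{BL1,T}. Altogether, for \eqref{sys} with $\beta\ne-\sqrt{\mu_1\mu_2}$ we obtain
\[
\begin{array}{lll}
N=2:&\quad C^{-1}m^{2}\le E\le Cm^{3},&\quad\|u\|_\infty\le CE^{3/8},\\[2pt]
N=3:&\quad C^{-1}m^{4/3}\le E\le Cm^{2},&\quad\|u\|_\infty\le CE^{3/4}.
\end{array}
\]
\end{remark}

\begin{remark}\rm
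Two natural questions are not settled here. We do not prove that the rate \eqref{main} is attained in every domain. We also do not claim that the bound for $\|u\|_\infty$ in terms of $m(u)$, obtained by combining \eqref{main} and \eqref{amp}, is optimal.
\end{remark}

We write $|\nabla u|^2=\sum_i|\nabla u_i|^2$ and $D(u)=\int|\nabla u|^2$. For a solution, $nE(u)=\int(|\nabla u|^2+\Lambda u\cdot u)$, so $E(u)$ and $D(u)$ are comparable. The outer unit normal is $\nu$, and $C,c$ are positive constants that may change from line to line. We often use the identities $\frac2{p+1}=1-\frac2n$ and $(p-1)n=2(p+1)$, and the fact that $\sum_jm(u;G_j)\le m(u;G)$ for disjoint open sets $G_j\subset G$.

Section 2 proves Theorem \ref{th1}, in a local form. The energy is controlled outside $m$ balls of radius $\delta/m$, and the main point is to control it inside these balls. For this we use a Pohozaev identity with a small vector field that acts as a dilation on all the balls simultaneously. Several ingredients have known origins. Testing stability with multiples of the solution and combining it with Pohozaev's identity goes back to \cite{BL2}; see also \cite{F,Y}. Coverings by a stability radius are used for minimal hypersurfaces in \cite{So}. Small Lipschitz functions with unit slope on a thin set are familiar from differentiability theory \cite{ACP}. Sections 3, 4 and 5 prove Theorems \ref{th2}, \ref{th3} and \ref{th4}. In Section 6 we show that for $\Om=\R^N$ the answer is different: the energy is comparable to the Morse index.

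\section{Proof of Theorem \ref{th1}}

In this section $u$ is a solution of \eqref{P}, and no constant depends on the couplings $\beta_{ij}$, $i\ne j$. The vectors $e_i$ form the standard basis.

\begin{lemma}\label{stab}
Let $\zeta$ be Lipschitz with compact support. Suppose that $Q_u(u\zeta)\ge0$ and $Q_u(u_i\zeta e_i)\ge0$ for all $i$. Then
\begin{equation}\label{s1}
\int\big(|u|^{p+1}\zeta^2+|\nabla(u\zeta)|^2+\Lambda u\cdot u\,\zeta^2\big)\le C\int|u|^2|\nabla\zeta|^2 .
\end{equation}
If moreover $\zeta=\eta^{n/2}$, where $0\le\eta\le1$, $|\nabla\eta|\le4/t$ and $0<t\le1$, then
\begin{equation}\label{s2}
\int_{\{\eta=1\}}\big(|u|^{p+1}+|\nabla u|^2+t^{-2}|u|^2\big)\le Ct^{-n}|\{\eta>0\}| .
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{P} with $u\zeta^2$ gives
\[
\int\big(|\nabla(u\zeta)|^2+\Lambda u\cdot u\,\zeta^2\big)=\int|u|^2|\nabla\zeta|^2+(p+1)\int F(u)\zeta^2 .
\]
Since $D^2F(u)u\cdot u=p(p+1)F(u)$, it follows that
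\[
0\le Q_u(u\zeta)=\int|u|^2|\nabla\zeta|^2-(p-1)(p+1)\int F(u)\zeta^2 .
\]
These two relations bound the last two terms on the left of \eqref{s1}, and in case (B) also the first. In case (A) we test the $i$-th equation with $u_i\zeta^2$ and obtain
\[
0\le Q_u(u_i\zeta e_i)=\int u_i^2|\nabla\zeta|^2-2\mu_i\int u_i^4\zeta^2 ,
\]
because the coupling terms cancel. Summing over $i$ completes the proof of \eqref{s1}.

Let $J=\int|u|^{p+1}\eta^n$. By \eqref{s1} and H\"older's inequality,
\[
J\le Ct^{-2}\int|u|^2\eta^{n-2}\le Ct^{-2}J^{1-2/n}|\{\eta>0\}|^{2/n}.
\]
Hence $J$ and $t^{-2}\int|u|^2\eta^{n-2}$ are at most $Ct^{-n}|\{\eta>0\}|$. Together with \eqref{s1} this gives \eqref{s2}.
\end{proof}

Fix $x_0\in\R^N$ and $0<R\le1$. Balls written without a center are centered at $x_0$. For $x\in B_{2R}$ define
\[
r(x)=\sup\{t\in(0,R]:\ u\text{ is stable in }B_t(x)\}.
\]
The function $r$ is positive, because $u$ is bounded. It is $1$-Lipschitz, and $u$ is stable in $B_{r(x)}(x)$.

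\begin{lemma}\label{cover}
Let $m=m(u;B_{3R})$ and $0<s\le R$.
\begin{itemize}
\item[$(i)$] There is a set $Z\subset\{r<s\}$ with at most $m$ points such that $\{r<s\}\subset\bigcup_{z\in Z}B_{2s}(z)$.
\item[$(ii)$] $\displaystyle\int_{\{r\ge s\}}\big(|\nabla u|^2+r^{-2}|u|^2\big)\le C(m+1)s^{-\sigma}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $r(z)<s$, then $u$ is unstable in $B_s(z)\subset B_{3R}$. So a subset of $\{r<s\}$ whose points are at mutual distances at least $2s$ has at most $m$ elements. A maximal such subset satisfies $(i)$.

For $t=2^js\le R$, $j\ge0$, let $G_t=\{t\le r<2t\}$. This set is covered by at most $m+1$ balls of radius $4t$. Indeed, if $2t\le R$ this follows from $(i)$, and otherwise $G_t\subset B_{4t}$. Hence $G_t$ is covered by $C(m+1)$ balls $B_{t/2}(y)$ with $y\in G_t$. Since $u$ is stable in $B_t(y)$, \eqref{s2} gives
\[
\int_{G_t}\big(|\nabla u|^2+r^{-2}|u|^2\big)\le C(m+1)t^{-\sigma}.
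\]
We sum over $j$, using $\sigma>0$.
\end{proof}

Next we write Pohozaev's identity in a form that does not contain $F$. Set
\[
S=\sum_i\nabla u_i\otimes\nabla u_i-\frac1n|\nabla u|^2I,\qquad\text{so that}\qquad\tr S=\frac\sigma n|\nabla u|^2 .
\]

\begin{lemma}\label{poh}
For every $X\in C^2(\overline\Om;\R^N)$,
\begin{equation}\label{id}
\begin{split}
\int_\Om S:DX={}&\frac12\int_{\partial\Om}|\partial_\nu u|^2X\cdot\nu+\frac1n\int_\Om\Lambda u\cdot u\,\dv X\\
&-\frac1{2(p+1)}\int_\Om\nabla|u|^2\cdot\nabla\dv X .
\end{split}
\end{equation}
In particular, $\int_{\partial\Om}|\partial_\nu u|^2\le CD(u)$.
\end{lemma}

\begin{proof}
Put $q=|\nabla u|^2+\Lambda u\cdot u$. Multiplying \eqref{P} by $(X\cdot\nabla)u$ and by $u\dv X$, we get
\begin{gather*}
\int_\Om\Big(\sum_i\nabla u_i\cdot(DX)\nabla u_i-\frac q2\dv X+F(u)\dv X\Big)=\frac12\int_{\partial\Om}|\partial_\nu u|^2X\cdot\nu,\\
(p+1)\int_\Om F(u)\dv X=\int_\Om q\dv X+\frac12\int_\Om\nabla|u|^2\cdot\nabla\dv X .
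\end{gather*}
Eliminating $F$ gives \eqref{id}, since $\frac12-\frac1{p+1}=\frac1n$. For the last assertion, take a smooth extension of $\nu$ as $X$ and use Poincar\'e's inequality.
\end{proof}

The following lemma provides the vector field. Its bounds depend on the sum of the radii of the balls, and not on their number or position.

\begin{lemma}\label{field}
Let $Z\subset\R^N$ be finite and nonempty, and let $s>0$ satisfy $h:=s\,\#Z\le1$. Put
\[
U=\bigcup_{z\in Z}B_{2s}(z),\qquad\rho(x)=s+\dist(x,Z).
\]
There is a smooth vector field $Y$, tangent to $\partial\Om$, such that
\begin{align*}
&|Y|\le Ch,\qquad|DY|\le C,\qquad|D^2Y|\le C(1+\rho^{-1})&&\text{in }\R^N,\\
&|DY-I|\le Ch,\qquad|D^2Y|\le C&&\text{in }U .
\end{align*}
The constant depends only on $\Om$.
\end{lemma}

\begin{proof}
Let $g_0\in C_c^\infty(\R^N)$ coincide near $\partial\Om$ with the signed distance to $\partial\Om$, and let $g_j(x)=x_j$ for $1\le j\le N$. Define
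\[
W_0=\nabla g_0,\qquad W_j=e_j-(\partial_jg_0)\nabla g_0\quad(1\le j\le N).
\]
Then $W_1,\dots,W_N$ are tangent to $\partial\Om$, and
\begin{equation}\label{part}
\sum_{j=0}^NW_j\otimes\nabla g_j=I\quad\text{in }\R^N .
\end{equation}
Let $C_1$ be a common Lipschitz constant of the $g_j$. There is a smooth function $\tilde\rho$ with
\[
\rho\le\tilde\rho\le C_2\rho,\qquad|\nabla\tilde\rho|\le C,\qquad|D^2\tilde\rho|\le C/\rho .
\]
It is obtained by restricting to $\R^N\times\{0\}$ a multiple of the regularized distance \cite[Chapter VI, Theorem 2]{St} to the set $Z\times\{s\}\subset\R^{N+1}$.

Let $I_j\subset\R$ be the union of the intervals with centers $\pm g_j(z)$, $z\in Z$, and half-length $(2C_1+3C_2)s$. The function $\phi_j(t)=\int_0^t\mathbf 1_{I_j}$ is odd and $1$-Lipschitz, and $|\phi_j|\le Ch$. Take an even function $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$, and set
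\begin{gather*}
\Psi_j(t,a)=\int\phi_j(t+ay)\chi(y)\,dy\quad(a>0),\\
\Phi_j=\Psi_j(g_j,\tilde\rho),\qquad Y=\sum_{j=0}^N\Phi_jW_j .
\end{gather*}
We have $|\Psi_j|\le Ch$, $|D\Psi_j|\le C$ and $|D^2\Psi_j|\le C/a$. This gives the three bounds in $\R^N$. Since $\phi_0$ is odd and $\chi$ is even, $\Phi_0=0$ on $\partial\Om$. Hence $Y$ is tangent to $\partial\Om$.

Finally, let $x\in B_{2s}(z)$ and $|y|\le1$. Then $\rho(x)<3s$, so $g_j(x)+\tilde\rho(x)y$ lies in the interval centered at $g_j(z)$, on which $\phi_j'=1$. As $\chi$ is even, $\Phi_j-g_j$ is constant in $B_{2s}(z)$. By \eqref{part}, $DY=I+\sum_j\Phi_jDW_j$ in $U$. The two bounds in $U$ follow.
\end{proof}

We can now prove a local version of Theorem \ref{th1}.

\begin{proposition}\label{local}
Let $0<R\le1$ and $0<\delta\le1$. Put
\[
m=m(u;B_{3R}),\qquad \mathcal W=\int_{B_{2R}}\big(|\nabla u|^2+R^{-2}|u|^2\big).
\]
Then
\begin{equation}\label{loc}
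\int_{B_R}|\nabla u|^2\le C\delta^{1/2}\mathcal W+C(\delta R)^{-\sigma}(m+1)^{\sigma+1}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{cover} with $s=\delta R/(m+1)$, and let $U=\bigcup_{z\in Z}B_{2s}(z)$. Then
\begin{equation}\label{good}
\mathcal G:=\int_{B_{2R}\setminus U}\big(|\nabla u|^2+r^{-2}|u|^2\big)\le C(\delta R)^{-\sigma}(m+1)^{\sigma+1}.
\end{equation}
If $Z$ is empty we are done. Otherwise let $Y$ be given by Lemma \ref{field}, where $h\le\delta R$. Take $\psi\in C_c^\infty(B_{2R})$ with $0\le\psi\le1$, $\psi=1$ in $B_R$ and $|D^j\psi|\le CR^{-j}$ for $j=1,2$. Let $X=\psi Y$.

In $B_{2R}$ we have $r\le R\le1$. We also have $r\le\rho$, because $r$ is $1$-Lipschitz and $r<s$ on $Z$. Therefore
\begin{align*}
&|DX-\psi I|\le C\delta,\quad|D^2X|\le C/R&&\text{in }U\cap B_{2R},\\
&|DX|\le C,\quad|D^2X|\le C/r&&\text{in }B_{2R}\setminus U .
\end{align*}
The boundary term in \eqref{id} vanishes, and we obtain
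\begin{equation}\label{inside}
\frac\sigma n\int_U\psi|\nabla u|^2\le C\delta\mathcal W+C\int_{U\cap B_{2R}}\big(|u|^2+R^{-1}|u||\nabla u|\big)+C\mathcal G .
\end{equation}
By H\"older's inequality and the embedding $H^1(B_{2R})\subset L^{2N/(N-1)}(B_{2R})$,
\begin{equation}\label{small}
\int_{U\cap B_{2R}}|u|^2\le C|U|^{1/N}R\,\mathcal W .
\end{equation}
Since $|U|\le Cms^N\le C(\delta R)^N$, the right side of \eqref{small} is at most $C\delta R^2\mathcal W$. So the integral on the right of \eqref{inside} is at most $C\delta^{1/2}\mathcal W$. Now \eqref{good} and \eqref{inside} give \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Cover $\overline\Om$ by finitely many unit balls and apply \eqref{loc} with $R=1$ to each of them. By Poincar\'e's inequality,
\[
D(u)\le C\delta^{1/2}D(u)+C\delta^{-\sigma}(m(u)+1)^{\sigma+1}.
\]
Fix $\delta$ so that $C\delta^{1/2}\le\frac12$. Since $E(u)\le CD(u)$, and $m(u)\ge1$ unless $u=0$, we get \eqref{main}.
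\end{proof}

The argument does not need $f$ to be odd or exactly homogeneous.

\begin{theorem}\label{thf}
Let $N$ and $p$ be as in {\rm(B)}. Let $f\in C^1(\overline\Om\times\R)$ satisfy $|\nabla_xf|\le C(1+|t|^p)$ and
\[
|t|^{1-p}f_t(x,t)\to a_\pm(x)>0\quad\text{as }t\to\pm\infty,\text{ uniformly in }\overline\Om .
\]
Then every solution $u\in H^1_0(\Om)$ of $-\Delta u=f(x,u)$ satisfies $D(u)\le C(1+m)^{\sigma+1}$, where $m$ is the Morse index of $-\Delta-f_t(x,u)$.
\end{theorem}

\begin{proof}
Let $G(x,t)=\int_0^tf(x,y)\,dy$. The assumptions give, for every $\e>0$,
\begin{gather*}
t^2f_t-tf\ge c|t|^{p+1}-C,\qquad c|t|^{p+1}-C\le tf\le C|t|^{p+1}+C,\\
|(p+1)G-tf|\le\e|t|^{p+1}+C_\e .
\end{gather*}
In particular $\int|u|^{p+1}\le C(D(u)+1)$. The second variation in the direction $u\zeta$ is $\int u^2|\nabla\zeta|^2-\int(u^2f_t-uf)\zeta^2$. So \eqref{s1} holds, with $\Lambda=0$, after adding $C\int\zeta^2$ to its right side. As $t\le1$ in \eqref{s2}, that estimate and Lemma \ref{cover} are unchanged.

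The right side of \eqref{id} acquires the terms
\[
-\int_\Om\Big(G-\frac{uf}{p+1}\Big)\dv X-\int_\Om\nabla_xG\cdot X .
\]
The field used in Proposition \ref{local} satisfies $|DX|\le C$ and $|X|\le C\delta$. So these terms are at most $C(\e+\delta)(D(u)+1)+C_\e$. Summing over unit balls as before,
\[
D(u)\le C(\e+\delta^{1/2})(D(u)+1)+C_\e+C\delta^{-\sigma}(m+1)^{\sigma+1}.
\]
It remains to fix $\e$ and $\delta$ small.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Constants in this section may depend on $F$. We need an upper bound for the index, which we obtain by the subdivision method of Birman and Solomyak \cite{BS}. Given $K>0$, call a dyadic cube $q$ of side $t\le1$ \emph{heavy} if
\[
t^\sigma\int_q|u|^{p+1}>K .
\]
Let $h(t)$ be the number of heavy cubes of side $t$. Clearly
\begin{equation}\label{cheb}
h(t)\le K^{-1}t^\sigma\int|u|^{p+1}.
\end{equation}

\begin{lemma}\label{count}
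Every solution of \eqref{P} satisfies $m^*(u)\le C_K\big(1+\sum_th(t)\big)$, where the sum is over $t=2^{-j}$, $j\ge0$.
\end{lemma}

\begin{proof}
Start from the unit dyadic cubes that meet $\Om$, and subdivide each heavy cube until none is left. This terminates because $u$ is bounded, and it produces at most $C+2^N\sum_th(t)$ cubes. Divide each of them into $2^{jN}$ equal cubes, with $j$ to be fixed. A resulting cube $q$ of side $t$ satisfies $t^\sigma\int_q|u|^{p+1}\le2^{-j\sigma}K$.

If $\phi$ has mean zero on $q$, the H\"older and Poincar\'e--Sobolev inequalities give
\begin{align*}
\int_q|D^2F(u)||\phi|^2&\le C\Big(\int_q|u|^{p+1}\Big)^{2/n}\|\phi\|_{L^{p+1}(q)}^2\\
&\le C\Big(t^\sigma\int_q|u|^{p+1}\Big)^{2/n}\int_q|\nabla\phi|^2 .
\end{align*}
For $j=j(K)$ large this is at most $\frac12\int_q|\nabla\phi|^2$. Hence $Q_u$ is positive definite on the space of $\phi\in H^1_0(\Om)^\ell$ whose extension by zero has mean zero on each of these cubes. The codimension of this space is at most $\ell$ times the number of cubes.
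\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Write $x'=(x_1,x_2)$, with polar angle $\varphi$. Let $H_k$ be the space of $w\in H^1_0(\Om)$ that are odd under the reflections in the $k$ hyperplanes containing the half-hyperplanes $\varphi=j\pi/k$, $j\in\mathbb Z$. By symmetric criticality, critical points of $E$ on $H_k^\ell$ solve \eqref{P}.

\medskip\noindent{\bf Step 1.} We find a solution $u=u^k\in H_k^\ell$, with all components nonzero, such that
\begin{equation}\label{size}
ck^{\sigma+1}\le E(u)\le Ck^{\sigma+1},\qquad\int|u|^{p+1}\le Ck^{\sigma+1},
\end{equation}
and such that $Q_u$ has index at most $\ell$ on $H_k^\ell$.

A function $w\in H_k$ vanishes on the boundary of each of the $2k$ sectors $\Sigma$ cut out of $\Om$ by the hyperplanes. Poincar\'e's inequality in $\varphi$ gives $\|w\|_{L^2(\Sigma)}\le Ck^{-1}\|\nabla w\|_{L^2(\Sigma)}$. By the Gagliardo--Nirenberg inequality, $\|w\|_{L^{p+1}(\Sigma)}\le Ck^{-\sigma/n}\|\nabla w\|_{L^2(\Sigma)}$. All sectors contribute equally, so
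\begin{equation}\label{sob}
\|w\|_{L^{p+1}(\Om)}\le Ck^{-(\sigma+1)/n}\|\nabla w\|_{L^2(\Om)} .
\end{equation}
Consider the Nehari set
\[
\mathcal N=\{u\in H_k^\ell:\ u_i\ne0\text{ and }E'(u)[u_ie_i]=0\text{ for all }i\}.
\]
On $\mathcal N$ we have $\int|\nabla u_i|^2\le C\int|u_i|^{p+1}$, since the couplings are nonpositive. With \eqref{sob} this gives $\int|\nabla u_i|^2\ge ck^{\sigma+1}$. On the other hand, a sector contains $\ell$ disjoint balls of radius $c/k$. Put a rescaled copy of a fixed bump in each ball, one for each component, extend by odd reflections, and multiply by suitable constants. We obtain an element of $\mathcal N$ with energy at most $Ck^{\sigma+1}$.

The infimum of $E$ on $\mathcal N$ is attained at a critical point of $E$. In case (B) this is the usual ground state. In case (A) we recall the standard argument (compare \cite{LW,CLZ}). Put $M_{ij}(u)=\beta_{ij}\int u_i^2u_j^2$ and $b_i(u)=\int(|\nabla u_i|^2+\lambda_iu_i^2)$, so that
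\[
E(\sqrt{t_1}u_1,\dots,\sqrt{t_\ell}u_\ell)=\tfrac12b\cdot t-\tfrac14Mt\cdot t .
\]
On $\mathcal N$, and at weak limits of bounded sequences in $\mathcal N$, the matrix $M$ has nonpositive off-diagonal entries and positive row sums. So it is positive definite and $M^{-1}$ has nonnegative entries. The function above is then strictly concave, with its maximum at $t=M^{-1}b$, and all $t_i$ are positive. On $\mathcal N$ this point is $(1,\dots,1)$. Rescaling the weak limit of a minimizing sequence by its own $t$ therefore gives a minimizer, by weak lower semicontinuity. The derivatives of the constraints in the directions $u_je_j$ form the invertible matrix $-2M$. So $\mathcal N$ is a manifold and the Lagrange multipliers vanish.

In both cases $Q_u\ge0$ on the tangent space of $\mathcal N$ at the minimizer, and this space has codimension $\ell$. The last bound in \eqref{size} follows from \eqref{sob}. Each component of $u$ is nonzero and odd under a reflection, so $u$ is sign-changing.

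\medskip\noindent{\bf Step 2.} We choose $K$, independent of $k$, such that $h(t)\le C/t$ for $1/k\le t\le1$.

Let $\Pi(x)=(|x'|,x_3,\dots,x_N)$, and define the tubes $T_a(x)=\{y:|\Pi(y)-\Pi(x)|<a\}$. Call a tube unstable if $Q_u$ is negative at some element of $H_k^\ell$ supported in it. By Step 1, there are at most $\ell$ disjoint unstable tubes.

Let $q$ be a dyadic cube of side $t$ and center $x$ that meets $\Om$, and put $a=\sqrt N\,t$. Then $q\subset T_a(x)$. Suppose that $T_{3a}(x)$ is not unstable. If $\zeta$ is a function of $\Pi$, then $u\zeta$ and $u_i\zeta e_i$ belong to $H_k^\ell$. So we may apply \eqref{s2} with a function $\eta$ of $\Pi$ that equals $1$ on $T_a(x)$ and vanishes outside $T_{2a}(x)$. This gives
\[
\int_{T_a(x)}|u|^{p+1}\le Ct^{-n}(|x'|+t)\,t^{N-1}.
\]
The function $|u|$ is invariant under the rotation by $2\pi/k$. Since $t\ge1/k$ and $|x'|\le C$, the tube $T_a(x)$ contains at least $c(|x'|+t)/t$ disjoint images of $q$ under powers of this rotation. Hence $t^\sigma\int_q|u|^{p+1}\le C$. We take this constant as $K$.

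Thus $T_{3a}(x)$ is unstable whenever $q$ is heavy. By choosing a maximal disjoint family of these tubes, we see that all heavy cubes of side $t$ lie in at most $\ell$ tubes of radius $7a$. Each of these has volume at most $Ct^{N-1}$. So $h(t)\le C/t$.

\medskip\noindent{\bf Step 3.} For $t<1/k$, \eqref{cheb} and \eqref{size} give $h(t)\le Ck(kt)^\sigma$. Together with Step 2 this yields $\sum_th(t)\le Ck$, and $m(u^k)\le Ck$ by Lemma \ref{count}. The bound $m(u^k)\ge ck$ follows from Theorem \ref{th1} and \eqref{size}.
\end{proof}

\section{Proof of Theorem \ref{th3}}

Constants in this section are again independent of the couplings. We use the following decomposition theorem. For a Lipschitz curve $c:[0,1]\to\R^N$, let $V_c$ be the vector measure $X\mapsto\int_0^1X(c(t))\cdot\dot c(t)\,dt$.

\begin{lemma}[Smirnov \cite{Sm}]\label{smir}
Let $V$ be a finite $\R^N$-valued measure on $\R^N$ whose divergence is a finite measure. Then there is a measure $\pi$ on the space of Lipschitz curves such that $V=\int V_c\,d\pi(c)$ and $|V|=\int|V_c|\,d\pi(c)$.
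\end{lemma}

Two consequences will be needed. First, $|V|$ vanishes on every purely $1$-unrectifiable Borel set, and in particular on $\Ha^1$-null sets, because each $|V_c|$ does. Second, on a countably $1$-rectifiable Borel set $\Gamma$ with tangent $\tau$, the measure $V$ is parallel to $\tau$. Indeed, $\dot c(t)$ is parallel to $\tau(c(t))$ for almost every $t\in c^{-1}(\Gamma)$. For the standard facts on coverings, densities and rectifiability used below, see \cite{Ma}.

\begin{proof}[Proof of Theorem \ref{th3}]
Write $D_k=D(u^k)$, $m_k=m(u^k)$ and $\alpha=1/(\sigma+1)$. By Theorem \ref{th1}, $m_k\to\infty$. By assumption, $m_k^{\sigma+1}=O(D_k)$.

\medskip\noindent{\bf Step 1.} We pass to the limit in Pohozaev's identity.

Apply Lemma \ref{cover} with $R=1$ and $s=m_k^{-2/3}$ to finitely many balls covering $\overline\Om$. The corresponding sets $U$ have measure at most $Cm_k^{1-2N/3}\to0$. By \eqref{small} and Lemma \ref{cover}$(ii)$,
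\begin{equation}\label{L2}
\int|u^k|^2\le o(D_k)+Cm_k^{1+2\sigma/3}=o(D_k).
\end{equation}
Let $S_k$ be the tensor $S$ associated with $u^k$. By Lemma \ref{poh} we may assume that
\[
\frac{|\nabla u^k|^2}{D_k}\,dx\rightharpoonup\omega,\qquad\frac{S_k}{D_k}\,dx\rightharpoonup\mathcal S,\qquad\frac{|\partial_\nu u^k|^2}{2D_k}\,\Ha^{N-1}|_{\partial\Om}\rightharpoonup b
\]
as measures on $\overline\Om$. Here $\omega$ is a probability measure, $\mathcal S$ is symmetric, $|\mathcal S|\le C\omega$ and $\tr\mathcal S=\frac\sigma n\omega$. From \eqref{id} and \eqref{L2},
\begin{equation}\label{lim}
\int DX:d\mathcal S=\int_{\partial\Om}X\cdot\nu\,db\qquad\text{for all }X\in C^\infty(\R^N;\R^N).
\end{equation}

\medskip\noindent{\bf Step 2.} We derive a packing inequality for $\omega$.

Call a pair $(x,R)$, with $0<R\le1$, \emph{doubling} if
\[
0<\omega(\overline B_{3R}(x))\le4^{N+1}\omega(B_R(x)).
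\]
For $\omega$-almost every $x$ there are doubling pairs with arbitrarily small $R$. Indeed, at a point of the support where this fails we have $\omega(B_{4^{-j}}(x))\le C4^{-j(N+1)}$. But $\liminf_{R\to0}R^{-N}\omega(B_R(x))>0$ holds $\omega$-almost everywhere.

Let $(x,R)$ be doubling. Divide \eqref{loc} by $D_k$ and use \eqref{L2} to get
\[
\omega(B_R(x))\le C\delta^{1/2}\omega(\overline B_{2R}(x))+C(\delta R)^{-\sigma}\liminf_{k\to\infty}\frac{m(u^k;B_{3R}(x))^{\sigma+1}}{D_k}.
\]
For a fixed small $\delta$ the first term on the right can be absorbed. Hence
\[
\big(R^\sigma\omega(B_R(x))\big)^\alpha\le C\liminf_{k\to\infty}D_k^{-\alpha}\,m(u^k;B_{3R}(x)).
\]
The index is superadditive on disjoint sets. So for every countable family of doubling pairs with disjoint balls $\overline B_{3R_j}(x_j)$,
\begin{equation}\label{pack}
\sum_j\big(R_j^\sigma\,\omega(B_{R_j}(x_j))\big)^\alpha\le CL .
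\end{equation}

\medskip\noindent{\bf Step 3.} Let $\theta(x)=\limsup_{R\to0}\omega(B_R(x))/(2R)\in[0,\infty]$. We prove that
\begin{equation}\label{dens}
\int\theta^{\alpha-1}\,d\omega\le CL .
\end{equation}

Fix $K>0$ and let $g=\min\{\theta^{\alpha-1},K\}$. Let $x$ be an $\omega$-Lebesgue point of $g$ in the support of $\omega$, with $g(x)>0$. By the definition of $\theta$, for all small $R$ we have $g(x)\le C(\omega(B_R(x))/R)^{\alpha-1}$. This also holds when $\theta(x)=0$. If $(x,R)$ is doubling and $R$ is small, it follows that
\[
\int_{\overline B_{3R}(x)}g\,d\omega\le2g(x)\,\omega(\overline B_{3R}(x))\le C\big(R^\sigma\omega(B_R(x))\big)^\alpha ,
\]
where we used $1-\alpha=\sigma\alpha$. By Vitali's covering theorem for Radon measures \cite[Theorem 2.8]{Ma}, a countable disjoint family of such balls $\overline B_{3R}(x)$ covers $\omega$-almost all of $\{g>0\}$. Then \eqref{pack} gives $\int g\,d\omega\le CL$. Letting $K\to\infty$ proves \eqref{dens}.

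\medskip\noindent{\bf Step 4.} We identify the limit.

By \eqref{dens}, $\omega$ is concentrated on $\{\theta>0\}$. Each set $\{\theta>1/j\}$ has finite $\Ha^1$ measure \cite[Theorem 6.9]{Ma}. So $\{\theta>0\}$ is the union of a countably $1$-rectifiable Borel set $\Gamma$ and a purely $1$-unrectifiable Borel set.

By \eqref{lim}, the divergence of each row of $\mathcal S$ is a finite measure, so Lemma \ref{smir} applies to the rows. Since $\omega=\frac n\sigma\tr\mathcal S$, the measure $\omega$ is concentrated on $\Gamma$ and is absolutely continuous with respect to $\Ha^1|_\Gamma$. By the density theorem for rectifiable measures, $\omega=\theta\,\Ha^1|_\Gamma$. Moreover, every row of $\mathcal S$ is parallel to $\tau$. As $\mathcal S$ is symmetric with trace $\frac\sigma n\omega$, we conclude that
\[
\mathcal S=\frac\sigma n\,\tau\otimes\tau\;\theta\,\Ha^1|_\Gamma .
\]
The limit in (1) is $\mathcal S+\frac1nI\omega$, which proves (1). Assertion (2) follows from \eqref{lim}, and (3) is \eqref{dens}.
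\end{proof}

\section{Proof of Theorem \ref{th4}}

From now on we assume \eqref{ND}, and constants may depend on $F$.

\begin{lemma}\label{coer}
For $x\in\R^N$ and $0<t\le1$,
\[
\int_{B_t(x)}|u|^{p+1}\le C\int_{B_{2t}(x)}\big(|\nabla u|^2+t^{-2}|u|^2\big).
\]
Consequently $\int|u|^{p+1}\le C\int(|\nabla u|^2+|u|^2)$.
\end{lemma}

\begin{proof}
The map $G(\xi)=|\xi|^{1-p}\nabla F(\xi)$, with $G(0)=0$, is homogeneous of degree one and Lipschitz. By \eqref{ND}, $G(\xi)\cdot\nabla F(\xi)\ge c|\xi|^{p+1}$. Test \eqref{P} with $\eta^2G(u)$, where $\eta$ is a standard cut-off function for $B_t(x)\subset B_{2t}(x)$.
\end{proof}

Put
\[
\gamma=\frac\sigma{n-1}\in(0,1).
\]
The next lemma is a Morrey-type estimate with exponent $\gamma$. The weight is suggested by the Emden--Fowler transformation of the radial equation, recalled at the end of this section.

\begin{lemma}\label{morrey}
For $x_0\in\overline\Om$ and $0<t\le2$,
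\[
t^{-\gamma}\int_{B_t(x_0)}|\nabla u|^2\le CD(u)+C\int_\Om\frac{|u|^2}{(t+|x-x_0|)^{\gamma+2}}\,dx .
\]
\end{lemma}

\begin{proof}
For $z\in\R^N$ let
\[
\psi_z(x)=(t^2+|x-z|^2)^{-\gamma/2},\qquad X_z=\psi_z\,(x-z).
\]
For a unit vector $e$ we have $Se\cdot e\le\frac{n-1}n|\nabla u|^2$. Since $\gamma(n-1)=\sigma$,
\begin{equation}\label{pos}
\begin{split}
S:DX_z&\ge\psi_z|\nabla u|^2\Big(\frac\sigma n-\gamma\,\frac{n-1}n\,\frac{|x-z|^2}{t^2+|x-z|^2}\Big)\\
&=\frac\sigma n\,\frac{t^2\psi_z|\nabla u|^2}{t^2+|x-z|^2}.
\end{split}
\end{equation}

Let $d=\dist(x_0,\partial\Om)$, and let $d_0>0$ be a radius of interior and exterior tangent balls of $\Om$. If $d\ge d_0$, take $X=X_{x_0}$, which is bounded on $\partial\Om$ independently of $t$ and $x_0$. If $d<d_0$, let $y\in\partial\Om$ be nearest to $x_0$, put $z=2y-x_0$, and take $X=X_{x_0}+X_z$. In this case $|x-x_0|\le3|x-z|$ for $x\in\overline\Om$.

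We check that $X\cdot\nu$ is bounded in the second case too. Let $x\in\partial\Om$ and $a=|x-x_0|>0$. Then $d\le a$, $|x-y|\le2a$ and $a/3\le|x-z|\le3a$. Since $\partial\Om$ is smooth, both $(x-y)\cdot\nu(x)$ and $(x-y)\cdot\nu(y)$ are $O(a^2)$. Hence
\[
\big||x-x_0|^2-|x-z|^2\big|=4d\,|(x-y)\cdot\nu(y)|\le Ca^3 ,
\]
and so $|\psi_z-\psi_{x_0}|\le Ca^{1-\gamma}$. Therefore
\[
|X\cdot\nu|=\big|2\psi_{x_0}(x-y)\cdot\nu+(\psi_z-\psi_{x_0})(x-z)\cdot\nu\big|\le Ca^{2-\gamma}\le C .
\]

In both cases $|\dv X|+|\Delta\dv X|\le C(t+|x-x_0|)^{-\gamma-2}$ in $\Om$. Insert $X$ in \eqref{id} and integrate the last term by parts. The boundary term is at most $CD(u)$ by Lemma \ref{poh}. The left side is at least $ct^{-\gamma}\int_{B_t(x_0)}|\nabla u|^2$ by \eqref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $u\ne0$ and $D=D(u)$. By the equation and Sobolev's inequality, $D\le C\int|u|^{p+1}\le CD^{(p+1)/2}$, so $D\ge c$. By Lemma \ref{coer}, $\int|u|^{p+1}\le CD$.

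\medskip\noindent{\bf Step 1.} We bound the amplitude. Set $\e=(1+D)^{-1/(\sigma+\gamma)}$ and
\[
P=\sup\Big\{t^{-\gamma}\int_{B_t(x)}|u|^{p+1}:\ x\in\overline\Om,\ t\ge\e\Big\}<\infty .
\]
For $x\in\overline\Om$ and $a\ge\e$, H\"older's inequality gives
\[
a^{-\gamma-2}\int_{B_a(x)}|u|^2\le CP^{1-2/n}a^{-2(\sigma+\gamma)/n}.
\]
For $\e\le t\le1$, combine Lemmas \ref{coer} and \ref{morrey}, and sum the last inequality over $a=2^jt$, $j\ge0$. For $t>1$, use $\int|u|^{p+1}\le CD$. We obtain
\[
P\le CD+CP^{1-2/n}\e^{-2(\sigma+\gamma)/n}.
\]
By Young's inequality and the choice of $\e$, $P\le C\e^{-\sigma-\gamma}$. Thus
\begin{equation}\label{scale}
\e^\sigma\int_{B_\e(x)}|u|^{p+1}\le C\qquad\text{for all }x\in\overline\Om .
\end{equation}

By Kato's inequality, $-\Delta|u|\le C|u|^{p-1}|u|$ in $\R^N$. After rescaling $B_\e(x)$ to the unit ball, \eqref{scale} bounds the potential in $L^{n/2}$, and $n/2>N/2$. The local boundedness estimate for subsolutions \cite[Theorem 4.1]{HL} gives
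\[
|u(x)|\le C\Big(\e^{-N}\int_{B_\e(x)}|u|^{p+1}\Big)^{1/(p+1)}\le C\e^{-n/(p+1)} .
\]
Since $\sigma+\gamma=n\sigma/(n-1)$ and $1+D\le CE(u)$, this is the first inequality in \eqref{amp}.

\medskip\noindent{\bf Step 2.} We bound the index. Take $K=1$ in Lemma \ref{count}. By \eqref{cheb}, $h(t)\le C\min\{t^{-N},t^\sigma D\}$. Splitting the sum at $t=D^{-1/n}$ gives $m^*(u)\le CD^{N/n}$.

\medskip\noindent{\bf Step 3.} We prove optimality. Let $U$ be the radial solution of $-\Delta U=|U|^{p-1}U$ in $\R^N$ with $U(0)=1$. The nonzero radial solutions of the Dirichlet problem in the unit ball are $\pm u_R$, where
\[
u_R(x)=R^{2/(p-1)}U(Rx),\qquad U(R)=0 .
\]
There are infinitely many of them, by the symmetric mountain pass theorem \cite{AR} in the radial class. So $U$ has arbitrarily large zeros.

Let $a=\frac{2(N-1)}{p+3}$ and $b=\frac{N-1}{n-1}<1$. Write $U=|x|^{-a}w(t)$, with $t=|x|^{1-b}/(1-b)$. Then
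\[
w''+|w|^{p-1}w+\frac{a(a+2-N)}{(1-b)^2t^2}\,w=0 .
\]
The quantity $H=\frac12w'^2+\frac1{p+1}|w|^{p+1}$ satisfies $|H'|\le Ct^{-2}(1+H)$, so $w$ is bounded for $t\ge1$. Since $a(p+1)=N-\gamma$, we get $\int_{B_R(0)}|U|^{p+1}\le CR^\gamma$ for $R\ge1$. Hence $E(u_R)\le CR^{\sigma+\gamma}$, while
\[
u_R(0)=R^{n/(p+1)}\ge c\,E(u_R)^{\frac{n-1}{(p+1)\sigma}} .
\]
As $u_R(0)\to\infty$ along the zeros of $U$, the first exponent in \eqref{amp} cannot be lowered.
\end{proof}

\section{The entire space case}

We finally consider
\begin{equation}\label{ent}
-\Delta u+\Lambda u=\nabla F(u),\qquad u\in H^1(\R^N)^\ell ,
\end{equation}
with all $\lambda_i>0$. Solutions are bounded and tend to zero at infinity. We define $E$, $m$ and $m^*$ as before, with $\Om=\R^N$. In this setting the two exponents relating the energy and the index both become equal to one.

\begin{theorem}\label{th5}
Assume {\rm(A)} or {\rm(B)}, \eqref{ND}, and $\lambda_i>0$ for all $i$. There is a constant $C$ such that every solution of \eqref{ent} satisfies
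\[
C^{-1}m^*(u)\le E(u)\le C\,m(u).
\]
\end{theorem}

\begin{remark}\rm
No symmetry is assumed. In particular, for $\beta\ne-\sqrt{\mu_1\mu_2}$, the radial sign-changing and semi-nodal solutions of \cite[Section 6]{CLZ} have Morse index in the full space $H^1(\R^N)^2$ comparable to their energy.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th5}]
Lemma \ref{coer}, inequality \eqref{s1}, and identity \eqref{id} for compactly supported $X$ hold with the same proofs. Take $X=\psi(x/R)\,x$ in \eqref{id}, where $\psi$ is a cut-off function equal to $1$ near the origin, and let $R\to\infty$. This gives $\sigma D(u)=N\int\Lambda u\cdot u$. Together with Lemma \ref{coer},
\begin{equation}\label{comp}
c\int|u|^2\le E(u)\le C\int|u|^2,\qquad\int|u|^{p+1}\le CE(u).
\end{equation}

For $R\ge1$, cover $\R^N$ by the balls $B_R(y)$, $y\in RN^{-1/2}\mathbb Z^N$. Each ball $B_{2R}(y)$ meets a bounded number of the others, so $u$ is unstable in at most $Cm(u)$ of them. If $u$ is stable in $B_{2R}(y)$, then \eqref{s1} and $\lambda_i>0$ give
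\[
\int_{B_R(y)}|u|^2\le CR^{-2}\int_{B_{2R}(y)}|u|^2 .
\]
On the union of the remaining balls we use H\"older's inequality. We obtain
\[
\int|u|^2\le CR^{-2}\int|u|^2+C\big(m(u)R^N\big)^{2/n}\Big(\int|u|^{p+1}\Big)^{1-2/n}.
\]
Fix $R$ so large that the first term on the right can be absorbed. Then \eqref{comp} gives $E(u)\le Cm(u)$.

For the other inequality we follow Lemma \ref{count}, with $K$ small. If a unit dyadic cube $q$ is not heavy, then for every $\phi$,
\[
\int_q|D^2F(u)||\phi|^2\le CK^{2/n}\int_q\big(|\nabla\phi|^2+|\phi|^2\big)\le\frac12\int_q\big(|\nabla\phi|^2+\Lambda\phi\cdot\phi\big).
\]
So no condition on $\phi$ is needed on these cubes. Subdividing the heavy unit cubes as in Lemma \ref{count}, and using \eqref{cheb} and \eqref{comp}, we find
\[
m^*(u)\le C\sum_th(t)\le C\int|u|^{p+1}\le CE(u). \qedhere
\]
\end{proof}

\end{document}
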